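# Faster Algorithms and Tight Hardness for Testing LR(k) Grammars

Claude

*Autonomous unpublished manuscript*

## Abstract

A context-free grammar is LR($k$) if it can be parsed deterministically, bottom-up, with $k$ symbols of lookahead. In 1975, Hunt, Szymanski and Ullman showed how to test this property in $O(n^{k+2})$ time for grammars of size $n$. Is $k+2$ the right exponent?

We answer this question for every $k$. The lower bounds below are conditional, and the algorithms are deterministic.

- For $k\le 2$ the exponent is optimal, unless CNF-SAT with unbounded clause width has a $2^{(1-\epsilon)N}\mathrm{poly}(m)$ time algorithm on $N$ variables and $m$ clauses. In particular, LR(1) testing needs essentially cubic time.
- For every fixed $k\ge3$ it is not optimal. We give an $O(n^{k-1+\omega})$ time algorithm, where $\omega<2.372$ is the matrix multiplication exponent.
- For large $k$ the exponent is not even linear in $k$. Both LR($k$) and LL($k$) can be tested in $(n+k)^{O(\sqrt k)}$ time and polynomial space.
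- The square root cannot be replaced by a smaller power of $k$, unless 3-SAT on $m$ clauses has a $2^{O(m^{1-\epsilon})}$ time algorithm.

## 1 Introduction

The LR($k$) grammars of Knuth [Knu65] are the foundation of deterministic parsing. Before a parser can be generated from a grammar, one must know that $k$ symbols of lookahead resolve every choice the parser faces. This is the *LR($k$) testing* problem. Knuth's test builds the parser, whose size can be exponential in the size $n$ of the grammar. Hunt, Szymanski and Ullman [HSU75] avoided this and obtained $O(n^{k+2})$ time for each fixed $k$. They also proved that the complementary problem is NP-complete when $k$ is part of the input, in unary.

For the top-down class LL($k$), Sippu and Soisalon-Soininen [SS80, SS83] lowered the bound to $O(n^{k+1})$. They raised the possibility that LL($k$) is strictly easier to test than LR($k$). We know of no later improvement to either exponent, and of no superlinear lower bound for any fixed $k$.

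The two parts of the exponent $k+2$ have simple origins. The algorithm tries all $n^k$ lookahead strings, and for each one it searches a graph on $n^2$ pairs of parser items. NP-completeness does not say that either cost is necessary.

> *Can LR(1) be tested in truly subcubic time? Must an LR($k$) test try all lookahead strings?*

**Our results.** Our main algorithm shows that the lookahead strings need not be enumerated.

**Theorem 1.1.** *Given a grammar of size $n$ and an integer $k\ge1$, one can decide whether it is LR($k$), and whether it is LL($k$), in $(n+k)^{O(\sqrt k)}$ time and $(n+k)^{O(1)}$ space. For grammars with at most $\sigma\geq 2$ terminals the time is*
$$(n+k)^{O(1)}\cdot 2^{O\left(\sqrt{k\log\sigma\,\log(n+k)}\right)}.$$

The idea is that a parsing conflict is a palindrome at the center of a word of an auxiliary context-free language. A parse tree stays planar when its mirrored leaves are joined, so it has small separators. Li [Li88] used the planarity of two nested structures to simulate two pushdown stores on one tape, and our recursion follows the separator method of Lipton and Tarjan [LT79, LT80]. In our setting the planar graph is unknown and is guessed along with its separators.

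The constant in the exponent of Theorem 1.1 is large. A second algorithm improves on [HSU75] already at $k=3$.

**Theorem 1.2.** *For every fixed $k\ge3$, LR($k$) testing can be solved in $O(n^{k-1+\omega})$ time.*

For the remaining values of $k$ we show that the 1975 algorithm is optimal under the following hypothesis. It places no bound on the clause width.

**Hypothesis 1 (CNF-SETH [CDL+16]).** *For no $\epsilon>0$ can CNF-SAT on $N$ variables and $m$ clauses be solved in $2^{(1-\epsilon)N}m^{O(1)}$ time.*

**Theorem 1.3.** *Let $k\in\{0,1,2\}$ and $\epsilon>0$. If LR($k$) testing can be solved in $O(n^{k+2-\epsilon})$ time, then CNF-SETH is false.*

So under CNF-SETH, LL($k$) is indeed strictly easier to test than LR($k$) for $k=1,2$. The case $k=0$ is essentially the known hardness of intersecting two automata [OW20]. For $k=1,2$, each lookahead symbol is used to force a walk to return to its starting point. Lincoln, Vassilevska Williams and Williams [LVW18] showed, for cliques, that a closed walk can range over about twice as many variables as one of its nodes stores. We use the same accounting. In their reduction each variable is visible on a single arc of the walk, whereas we must read it once per clause. We keep the readings consistent with the convexity argument of Behrend [Beh46], in the way it is used for Ruzsa–Szemerédi graphs [RS78].

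Finally, the square root in Theorem 1.1 is the right power of $k$.

**Hypothesis 2 (Satisfiability Hypothesis [SH90]).** *For no $\epsilon>0$ can 3-SAT on $m$ clauses be solved in $2^{O(m^{1-\epsilon})}$ time.*

**Theorem 1.4.** *Deciding that a grammar is not LR($k$) is W[1]-hard with parameter $k$. Under the Satisfiability Hypothesis, LR($k$) testing has no $(n+k)^{O(k^{1/2-\epsilon})}$ time algorithm for any $\epsilon>0$, even for grammars with two terminals. Both statements also hold for LL($k$).*

| Problem | Previous bound | Upper bound | Time ruled out |
|---|---|---|---|
| LR($k$), $k\le2$ | $n^{k+2}$ | $n^{k+2}$ | $n^{k+2-\epsilon}$ (**Thm 1.3**) |
| LR($k$), fixed $k\ge3$ | $n^{k+2}$ | $n^{k-1+\omega}$ (**Thm 1.2**) | |
| LR($k$), $k$ in the input | $n^{O(k)}$ | $(n+k)^{O(\sqrt k)}$ (**Thm 1.1**) | $(n+k)^{O(k^{1/2-\epsilon})}$ (**Thm 1.4**) |
| LL($k$), $k$ in the input | $n^{O(k)}$ | $(n+k)^{O(\sqrt k)}$ (**Thm 1.1**) | $(n+k)^{O(k^{1/2-\epsilon})}$ (**Thm 1.4**) |

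*Table 1: Bounds for grammar testing. New results are in bold, and the last column is conditional.*

**Overview.** Section 2 describes conflicts as walks in a graph. Sections 3 and 4 prove Theorem 1.1, and Section 5 proves Theorem 1.2. The reductions for Theorems 1.3 and 1.4 are in Sections 6 and 7. Section 8 discusses the two hypotheses.

## 2 Preliminaries

**Definitions and notation.** We work on a word RAM. The size of a grammar is the number of symbol occurrences in its productions. Grammars are *reduced*, meaning that every symbol occurs in the derivation of some terminal word. This can be enforced in linear time. As in [Knu65], we add a production $S'\to S\dashv^k$, where $S$ is the start symbol and $\dashv$ is a new terminal. We write $w^R$ for the reversal of $w$, and $[q]$ for $\{0,\dots,q-1\}$. The symbol $\omega$ denotes any exponent for which $n\times n$ Boolean matrices can be multiplied in $O(n^\omega)$ time. One may take $2\le\omega<2.372$ [ADV+25].

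An *item* $[A\to\beta_1\cdot\beta_2]$ is a production with a marked position. It is *complete* if $\beta_2$ is empty. It is *valid for $(\varphi,w)$* if there is a rightmost derivation $S'\Rightarrow^*\alpha Aw$ with $\varphi=\alpha\beta_1$ and $w$ a terminal word.

Call distinct items $I$ and $J=[B\to\delta_1\cdot\delta_2]$ *competing* if $I$ is complete and $\delta_2$ is empty or begins with a terminal. They form a *$k$-conflict* if there are $\varphi$ and terminal words $w,x,v$ such that

- $I$ is valid for $(\varphi,w)$ and $J$ is valid for $(\varphi,x)$;
- $\delta_2\Rightarrow^*v$;
- $w$ and $vx$ have a common prefix of length $k$.

A grammar is LR($k$) if and only if it has no $k$-conflict.

A grammar fails to be LL($k$) if and only if there are a leftmost derivation $S'\Rightarrow^*wA\alpha$ and distinct productions $A\to\beta$, $A\to\gamma$ such that $\beta\alpha$ and $\gamma\alpha$ derive terminal words with a common prefix of length $k$.

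These are the textbook characterizations. LR($k$) and LL($k$) grammars are unambiguous [Knu65, SS90].

**The pair graph.** The *item automaton* has the nonterminals and the items as states, and three kinds of transitions:

- $A$ moves silently to $[A\to\cdot\beta]$;
- $[A\to\beta_1\cdot X\beta_2]$ *reads* $X$ and moves to $[A\to\beta_1X\cdot\beta_2]$;
- $[A\to\beta_1\cdot B\beta_2]$, for a nonterminal $B$, *outputs* $\beta_2$ and moves to $B$.

A path from $S'$ describes a branch of a derivation tree. The symbols read hang to the left of the branch and the symbols output hang to its right. Hence $I$ is valid for $(\varphi,w)$ exactly when some path from $S'$ to $I$ reads $\varphi$ and has outputs $\eta_1,\dots,\eta_r$ with $\eta_r\cdots\eta_1\Rightarrow^*w$.

Following [HSU75], we run two copies of this automaton. The vertices of the *pair graph* are the pairs of states and a sink $\top$. Its edges are as follows.

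- A *neutral* edge makes a silent transition in one coordinate, or reads the same symbol in both.
- A *left* edge makes an output transition in the first coordinate, and a *right* edge makes one in the second. The edge is labeled by the output.
- For competing $I$ and $J=[B\to\delta_1\cdot\delta_2]$, there is one more right edge, from $(I,J)$ to $\top$, labeled $\delta_2$.

The graph has $O((n+k)^2)$ edges. The label of a left edge leaving $(I,J)$ depends only on $I$, and that of a right edge depends only on $J$. The *left string* of a walk is the concatenation of the labels of its left edges, last edge first. The *right string* is defined in the same way.

**Lemma 2.1.** *A grammar has a $k$-conflict if and only if some walk from $(S',S')$ to $\top$ has left and right strings that derive terminal words with a common prefix of length $k$.*

*Proof.* Two paths of the item automaton that read the same $\varphi$ can be interleaved into a walk, and every walk avoiding $\top$ projects to two such paths. The final edge checks that the two items compete, and it puts $\delta_2$ at the front of the right string. ∎

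## 3 Reduction from LR(k) Testing to Short Palindromes

We first collect all candidate conflicts in one context-free language.

**Lemma 3.1.** *Given $G$ and $k\geq 1$, one can build in $(n+k)^{O(1)}$ time a grammar $C$ with the following properties. Every word of $L(C)$ has the form $w^R\#y$, where $w,y$ are terminal words of $G$. Moreover, $G$ is not LR($k$) if and only if $L(C)$ contains such a word in which $w$ and $y$ have a common prefix of length $k$. The same holds for LL($k$).*

*Proof.* Include in $C$ the productions of $G$ and a mirrored copy of them. For a string $\eta$, let $\bar\eta$ be its reversal written with mirrored nonterminals. Then $\bar\eta\Rightarrow^*w^R$ if and only if $\eta\Rightarrow^*w$.

For LR($k$), add a nonterminal $\langle h\rangle$ for each vertex $h$ of the pair graph, and start from $\langle(S',S')\rangle$. An edge from $h$ to $h'$ gives the production
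$$\langle h\rangle\to\langle h'\rangle,\qquad \langle h\rangle\to\bar\eta\,\langle h'\rangle,\qquad\text{or}\qquad \langle h\rangle\to\langle h'\rangle\,\eta,$$
according to whether it is neutral, left with label $\eta$, or right with label $\eta$. Add $\langle\top\rangle\to\#$. A walk to $\top$ with left string $\lambda$ and right string $\rho$ corresponds to the sentential form $\bar\lambda\#\rho$, so Lemma 2.1 applies.

For LL($k$), add a nonterminal $\langle A\rangle$ for each nonterminal $A$, and start from $\langle S'\rangle$. Add $\langle A\rangle\to\bar\eta\langle B\rangle\eta$ for every way of writing a production as $A\to\zeta B\eta$. Add $\langle A\rangle\to\bar\beta\#\gamma$ for all distinct productions $A\to\beta$ and $A\to\gamma$. Since $G$ is reduced, the first kind of production derives $\bar\alpha\langle A\rangle\alpha$ exactly when $G$ has a leftmost derivation $S'\Rightarrow^*wA\alpha$ for some $w$. The second kind then gives $\overline{\beta\alpha}\,\#\,\gamma\alpha$, as required. ∎

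Next we cut out the $2k$ letters around $\#$ and pack them into blocks.

**Lemma 3.2.** *Let $G$ have $\sigma\ge2$ terminals, including $\dashv$. Put $\nu=n+k$, $b=\lfloor\log\nu/\log\sigma\rfloor$ and $\ell=\lceil k/b\rceil$. In $\nu^{O(1)}$ time one can build a grammar that generates a palindrome of length $2\ell$ if and only if $G$ is not LR($k$). The same holds for LL($k$).*

*Proof.* Since $\sigma\le\nu$, we have $b\ge1$. Cut the first $k$ letters of $w$ into blocks $w_1,\dots,w_\ell$ of length $b$, the last possibly shorter. Cut $y$ in the same way. Treating each block as one new letter, consider the partial map
$$w^R\#y\ \longmapsto\ w_\ell\cdots w_1\,y_1\cdots y_\ell ,$$
defined when $|w|,|y|\ge k$. The image is a palindrome exactly when $w$ and $y$ have a common prefix of length $k$.

A nondeterministic finite transducer computes this map. It erases a guessed prefix of the input, reads $k$ letters, checks that $\#$ comes next, reads $k$ more letters, and erases the rest. It stores a position and an unfinished block, so it has $O(k\sigma^b)=O(k\nu)$ states. The standard product construction [BPS61] gives a grammar for the image of $L(C)$ in polynomial time. ∎

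## 4 A Subexponential Algorithm for Short Palindromes

**Theorem 4.1.** *Given a grammar $H$ of size $h$ and an integer $\ell\ge1$, one can decide whether $H$ generates a palindrome of length $2\ell$ in $(h+\ell)^{O(\sqrt\ell)}$ time and polynomial space.*

Convert $H$ to Chomsky normal form in polynomial time, and let $S$ be its start symbol. A *span* is a triple $(A,i,j)$, where $A$ is a nonterminal and $0\le i<j\le2\ell$. Its length is $j-i$.

We work with formal integer combinations of spans. A *tile* is a combination of one of the following two kinds.

- A *branch tile* is $(A,i,j)-(B,i,p)-(C,p,j)$, for a production $A\to BC$ and $i<p<j$.
- A *mirror tile* is $(B,i-1,i)+(C,2\ell-i,2\ell-i+1)$, for $1\le i\le\ell$ and nonterminals with productions $B\to a$ and $C\to a$ for a common terminal $a$.

There are $M=(h+\ell)^{O(1)}$ tiles. For a multiset $W$ of tiles, write $\partial W$ for their sum.

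**Lemma 4.2.** *If $\partial W=(S,0,2\ell)$ for some multiset $W$, then $H$ generates a palindrome of length $2\ell$.*

*Proof.* Call each positive occurrence of a span in a tile of $W$ a *node*. By the hypothesis, we can match the negative occurrences bijectively with nodes carrying the same spans, leaving out just one node. That node carries $(S,0,2\ell)$, and we call it the root.

Give the node of each branch tile two children, namely the nodes matched to the tile's negative occurrences. Every node other than the root now has exactly one parent, whose span is strictly longer. So all the nodes form a single tree. The intervals of two siblings partition the interval of their parent, and the leaves are exactly the nodes of the mirror tiles.

It follows that each position $1,\dots,2\ell$ is covered by exactly one leaf. Hence $W$ contains exactly one mirror tile for each $i\le\ell$. Write a common terminal of that tile at positions $i$ and $2\ell+1-i$. The result is a parse tree of a palindrome. ∎

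**Lemma 4.3.** *If $H$ generates a palindrome of length $2\ell$, then there is a set $W^*$ of $3\ell-1$ tiles with $\partial W^*=(S,0,2\ell)$ such that the following graph is planar: its vertices are the tiles of $W^*$, and two tiles are adjacent if some span occurs in both.*

*Proof.* Take a parse tree of the palindrome and delete its terminal leaves. The remaining binary tree has $2\ell$ leaves and $2\ell-1$ internal nodes, and different nodes have different spans. Take the branch tile of each internal node and the mirror tile of each pair of leaves $i$ and $2\ell+1-i$. Every span except that of the root cancels.

The graph is obtained from the tree by identifying these pairs of leaves. Draw the tree above a horizontal line, with its leaves on the line in order. Join the paired leaves by nested semicircles below the line, and contract the semicircles. ∎

We use the planar separator theorem [LT79]. It states that the vertices of a planar graph on at most $r$ vertices can be partitioned into $X,Y,Z$, with $|X|,|Y|\le2r/3$ and $|Z|\le\sqrt{8r}$, so that no edge joins $X$ to $Y$.

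*Proof of Theorem 4.1.* For an integer $r\geq 0$ and a combination of spans $\Delta$, define $\mathrm{Solve}(r,\Delta)$ as follows.

1. If $\Delta=0$, accept. Otherwise, if $r=0$, reject.
2. For every set $Z$ of at most $\sqrt{8r}$ tiles, put $E=\Delta-\partial Z$. For every subset $U$ of the support of $E$, let $E_U$ be the restriction of $E$ to $U$. Accept if both $\mathrm{Solve}(\lfloor2r/3\rfloor,E_U)$ and $\mathrm{Solve}(\lfloor2r/3\rfloor,E-E_U)$ accept.
3. If no choice succeeds, reject.

The algorithm runs $\mathrm{Solve}(3\ell,(S,0,2\ell))$.

*Soundness.* By induction, an accepted $\Delta$ is the sum of some multiset of tiles. Lemma 4.2 then gives a palindrome.

*Completeness.* Let $W^*$ be as in Lemma 4.3. We claim that $\mathrm{Solve}(r,\partial W)$ accepts for every $W\subseteq W^*$ with $|W|\le r$. This is clear for $r=0$. For $r\geq 1$, apply the separator theorem to the subgraph induced by $W$, obtaining $X,Y,Z$. No span occurs both in a tile of $X$ and in a tile of $Y$, so $\partial X$ and $\partial Y$ have disjoint supports. With this $Z$ we have $E=\partial X+\partial Y$. Taking $U$ to be the support of $\partial X$ produces the calls on $\partial X$ and $\partial Y$, which accept by induction.

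*Time and space.* At depth $i$ the first argument is $r_i\le3\ell(2/3)^i$. So the depth is $O(\log 2\ell)$, and $\sum_i\sqrt{8r_i}=O(\sqrt\ell)$. Each tile involves at most three spans. Hence every combination that arises has support size and coefficients $O(\sqrt\ell)$.

A call at depth $i$ therefore makes at most $(M+1)^{\sqrt{8r_i}}\,2^{O(\sqrt\ell)}$ recursive calls. Multiplying over all depths gives
$$(M+1)^{O(\sqrt\ell)}\,2^{O(\sqrt\ell\log2\ell)}=(h+\ell)^{O(\sqrt\ell)}$$
calls in total. Only the recursion stack is stored. ∎

*Proof of Theorem 1.1.* Lemma 3.2 and Theorem 4.1 give time $\nu^{O(\sqrt\ell)}$ and polynomial space. The first bound follows from $\ell\le k$. The second follows from $\ell\le1+2k\log\sigma/\log\nu$. ∎

## 5 A Faster Algorithm for Every Fixed k ≥ 3

In this section we prove Theorem 1.2. Hidden constants may depend on $k$. We enumerate all but three lookahead letters, and handle those three in $O(n^{2+\omega})$ time.

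**Schedules.** Take a walk and two derivations as in Lemma 2.1, and let $u=u_1\cdots u_k$ be the common prefix. Each left edge contributes a factor of the left word, and each right edge a factor of the right word. Call an edge *active* if its factor meets the first $k$ positions. Its *block* is the interval of those positions that it covers.

On each side the blocks partition $\{1,\dots,k\}$, and the walk meets them in decreasing order. The *schedule* lists the sides and blocks of the active edges in the order of the walk. There are $O(1)$ possible schedules, and we try each.

A conflict with a given schedule exists exactly when there are a word $u$ and a walk from $(S',S')$ to $\top$, with active edges designated according to the schedule, such that:

1. The label of an active edge with block $P$ derives the factor $u_P$. If $k\in P$, it need only derive a word beginning with $u_P$.
2. The label of an inactive left or right edge derives the empty word if that edge comes after the first active edge of its side.

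Earlier inactive edges are unconstrained, because in a reduced grammar every label derives some terminal word.

Enumerate $u_3,\dots,u_{k-1}$ in $O(n^{k-3})$ ways, and write $a=u_k$, $b=u_2$, $c=u_1$. An active edge *holds* those of $a,b,c$ whose positions lie in its block. It is *free* if it holds at least one of them. On each side, the free edges split the sequence $a,b,c$ into consecutive groups, in this order.

The *key* of a free edge leaving $(I,J)$ is $I$ if the edge is left, and $J$ if it is right. For each free edge $e$ of the schedule, condition 1 is a Boolean table $E_e$ indexed by the key and the letters held.

These tables can be computed in $O(n^4)$ time. Binarize the grammar by naming the suffixes of its right-hand sides, so that every nonempty label is a single symbol. For each of the $O(n^3)$ choices of letters, take the product with a constant-size automaton for the required words, and find the productive nonterminals in $O(n)$ time. The same method tells us which edges satisfy the conditions that do not involve $a,b,c$.

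**Two operations.** All tables below are Boolean, and each index ranges over $O(n)$ values.

*Pushing.* Consider the stretch of the walk from the tail of one free edge to the tail of the next, or the initial or final stretch. Apart from the tables $E_e$, its conditions describe reachability in a graph with $O(n^2)$ edges, made of $O(1)$ copies of the pair graph with some edges deleted. A table indexed by a vertex $(I,J)$ and at most two other indices can thus be moved forward or backward over a stretch in $O(n^4)$ time. We run one graph search for each value of the other indices. The whole reachability relation of a stretch can be computed in the same time.

*Contracting.* Suppose that tables $T_1$ and $T_2$ share an index $t$, have five distinct indices in total, and each have an index that the other lacks. Then $\exists t\,(T_1\wedge T_2)$ takes $O(n^{2+\omega})$ time: fixing the remaining two indices leaves a Boolean matrix product. With at most four indices in total, brute force takes $O(n^4)$ time.

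**Lemma 5.1.** *For a fixed schedule and fixed $u_3,\dots,u_{k-1}$, the existence of a conflict can be decided in $O(n^{2+\omega})$ time.*

*Proof.* Suppose first that no edge holds both $a$ and $c$. Let $e$ be the first edge that holds $c$, and let $f$ be the last edge that holds $a$. Then $e\ne f$.

*Case 1: $f$ precedes $e$.* Start with a table indexed by $(I,J,a,b)$ that is true exactly at the vertex $(S',S')$. Push it forward, taking its conjunction with the table of each free edge on the way. Just after $f$, eliminate $a$ by an existential quantifier and introduce the index $c$. This is correct because no edge up to $f$ holds $c$, and no later edge holds $a$. Accept if some entry at $\top$ is true. The time is $O(n^4)$.

*Case 2: $e$ precedes $f$.* By symmetry, let $e$ be a left edge. The left edge holding $a$ comes before $e$, so $f$ is a right edge. Thus $e$ is the last free left edge and $f$ is the first free right edge. No free edge lies between them, none before $e$ holds $c$, and none after $f$ holds $a$.

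Pushing forward to the tail $(I,J)$ of $e$ gives a table $\Phi(I,J,a,b)$ for everything before $e$. Pushing backward to the tail $(I',J')$ of $f$ gives a table $\Psi(I',J',b,c)$ for the rest of the walk, apart from the condition $E_f$. Add $b$ as a dummy index to $E_e$ and $E_f$ where needed, and perform three contractions:
$$\begin{aligned}
X(I,J,J',b)&=\exists a\ \ \Phi(I,J,a,b)\wedge E_f(J',a,b),\\
Y(I,I',J',b)&=\exists c\ \ E_e(I,b,c)\wedge\Psi(I',J',b,c),\\
Z(I,J,I',J')&=\exists b\ \ X(I,J,J',b)\wedge Y(I,I',J',b).
\end{aligned}$$
Accept if $Z$ intersects the reachability relation of the stretch from $e$ to $f$.

*Case 3: some edge $g$ holds $a$ and $c$.* Then $g$ also holds $b$. By symmetry, let $g$ be a left edge, so that it is the only free left edge. There are $r\in\{2,3,4\}$ free edges in total. Let $z_1,\dots,z_r$ be their keys, in the order of the walk.

We first compute the table $T(z_1,\dots,z_r)$ of key sequences that are realized by a walk when the tables $E_e$ are ignored. Push from both ends to the tail $(I,J)$ of the second free edge, copying the key of each other free edge into a new index as we pass it. This gives tables $\Phi(I,J,z_1)$ and $\Psi(I,J,z_3,\dots,z_r)$. One of $I,J$ is $z_2$, and contracting the other gives $T$.

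Now, for each free right edge $e$ with key $z_e$, replace $T$ by $\exists z_e\,(T\wedge E_e)$. This trades the key of $e$ for the letters that $e$ holds. The indices involved are the key of $g$, the key $z_e$, and at most three others, because the right edges hold three letters in total. The key of $g$ occurs only in $T$, and the letters of $e$ occur only in $E_e$. So each step is a valid contraction.

In the end $T$ is indexed by the key of $g$ and by $a,b,c$. Accept if it intersects $E_g$. ∎

Summing over the schedules and the enumerated letters gives $O(n^{k-3}\cdot n^{2+\omega})=O(n^{k-1+\omega})$ time. This proves Theorem 1.2.

## 6 Reduction from CNF-SAT to LR(0), LR(1) and LR(2) Testing

We first show that a grammar can simulate two automata. An *output automaton* is a partial deterministic finite automaton in which each transition may output one letter, from an alphabet disjoint from the input alphabet. The *record* of an accepted word is its sequence of outputs, last output first.

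**Lemma 6.1.** *Let $k\le2$. Let $\mathcal A_1,\mathcal A_2$ be output automata whose accepted words all have the same length $L$ and have records of length two. In linear time one can build a grammar that has a $k$-conflict if and only if the automata accept a common word whose two records agree in their first $k$ letters.*

*Proof.* Make the state sets disjoint and delete the states that lie on no accepting path. If either automaton becomes empty, output a fixed LR(0) grammar. Otherwise, use the states as nonterminals, with these productions:

- $S\to p$ for each of the two initial states $p$;
- $p\to a\,p'\,o$ for a transition from $p$ to $p'$ that reads $a$ and outputs $o$, where $o$ may be absent;
- $p\to\varepsilon$ for each accepting state $p$.

Every sentential form contains at most one nonterminal.

Suppose that $\varphi$ contains a nonterminal. In an item valid for $\varphi$, that nonterminal lies before the dot, so the item belongs to the production that introduced it. By determinism, $\varphi$ determines this production and the position of the dot. Hence no conflict occurs at $\varphi$.

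Suppose that $\varphi$ is a terminal word. A complete item valid for $\varphi$ has the form $[p\to\cdot\,]$, so one of the automata accepts $\varphi$ and $|\varphi|=L$. No transition leaves a state reached after $L$ letters. So the only possible competing item is $[p'\to\cdot\,]$, where $p'$ is an accepting state of the other automaton. These items are valid for $(\varphi,w\dashv^k)$ and $(\varphi,x\dashv^k)$, where $w$ and $x$ are the two records. They conflict exactly when $w$ and $x$ agree in their first $k$ letters. ∎

**Lemma 6.2.** *Let $s_0,s_1,\dots,s_m\in\mathbb Z^D$ satisfy $\sum_{t=1}^ms_t=ms_0$ and $\sum_{t=1}^m\|s_t\|^2=m\|s_0\|^2$. Then $s_t=s_0$ for all $t$.*

*Proof.* We have $\sum_{t=1}^m\|s_t-s_0\|^2=m\|s_0\|^2-2m\|s_0\|^2+m\|s_0\|^2=0$. ∎

*Proof of Theorem 1.3.* We may assume $\epsilon\le1$. Let the formula have $N$ variables and $m$ clauses. Put
$$D=\lceil4(k+2)/\epsilon\rceil,\qquad q=2^{\lceil N/((k+2)D)\rceil}.$$
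Split the variables into $(k+2)D$ groups of at most $\log_2q$ variables each. An assignment is then described by vectors $x^1,x^2,s^1,s^2\in[q]^D$, where $s^e=0$ for $e>k$. Each coordinate of the $k+2$ unrestricted vectors gives the values of one group. Automaton $\mathcal A_e$ is responsible for the variables in $x^e$ and $s^e$.

*The input.* Both automata accept only words of the following form, and they keep track of their position in it.

1. The $D$ coordinates of $x^2$, then the $D$ coordinates of $x^1$.
2. Rounds $t=1,\dots,m$. Round $t$ consists of a letter $e_t\in\{1,2\}$, followed by $D$ letters from $[q]^2$ that spell two vectors $s^1_t,s^2_t$ coordinate by coordinate.
3. A closing round of $D$ letters from $[q]^2$, spelling $s^1_0,s^2_0$.
4. The $D$ coordinates of a vector $y\in[q]^D$.

*The checks.* Automaton $\mathcal A_e$ stores a vector $z^e$, initially $x^e$, and a counter $c$, initially $0$. If $e>k$, it rejects as soon as some $s^e_t$, with $0\le t\le m$, has a nonzero coordinate.

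In round $t$, on reading the $j$th coordinate $s$ of $s^e_t$, it performs a test. It interprets $z^e_j-(t-1)s$ as $x^e_j$ and $s$ as $s^e_j$, and checks whether these values satisfy a literal of clause $t$. The test fails if the first value is outside $[q]$. The automaton then adds $s$ to $z^e_j$ and $s^2$ (the square of $s$) to $c$. At the end of the round, it rejects if $e_t=e$ and all $D$ tests failed.

In the closing round, on reading the $j$th coordinate $s$ of $s^e_0$, it subtracts $ms$ from $z^e_j$ and subtracts $m$ times the square of $s$ from $c$. After that round it rejects unless $c=0$ and $z^e\in[q]^D$. Finally, $\mathcal A_1$ rejects unless $y=z^1$.

*The outputs.* The output letters are the vectors in $[q]^D$. Automaton $\mathcal A_1$ outputs $x^2$ and then $x^1$, each as soon as it has been read. Automaton $\mathcal A_2$ outputs its final $z^2$, and then outputs $y$.

Neither automaton stores two vectors at once. Indeed, $\mathcal A_1$ forgets $x^2$ before reading $x^1$, while $\mathcal A_2$ ignores $x^1$ and forgets $z^2$ before reading $y$. On a word accepted by both, the records are $x^1x^2$ and $z^1z^2$. They agree in their first $k$ letters exactly when the final $z^e$ equals $x^e$ for all $e\le k$.

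*Correctness.* Given a satisfying assignment, take $s^e_t=s^e$ for all $t$ and $y=x^1$. Let $e_t$ name an automaton responsible for a true literal of clause $t$. At the start of round $t$ we have $z^e=x^e+(t-1)s^e$, so every test uses the true values. The closing round restores $z^e=x^e$ and $c=0$. Both automata accept, and their records are equal.

Conversely, suppose that both accept a word and the records agree in their first $k$ letters. For $e\le k$, the conditions $z^e=x^e$ and $c=0$ are the two hypotheses of Lemma 6.2. So $s^e_t=s^e_0$ for all $t$. For $e>k$, all of these vectors are zero. In both cases $z^e=x^e+(t-1)s^e_0$ at the start of round $t$. Thus all the tests refer to the single assignment $(x^1,x^2,s^1_0,s^2_0)$, and it satisfies every clause.

*Size.* Recall that $D$ is a constant. There are $O(m)$ positions, $O((mq)^D)$ stored vectors, $O(mq^2)$ counter values and $O(q^2)$ input letters. Lemma 6.1 therefore gives a grammar of size $n=O(m^{D+2}q^{D+4})$. It can be built in $q^{D+4}\,\mathrm{poly}(N,m)$ time.

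Put $\delta=\epsilon/(k+2)$, so that $4/D\le\delta$. The assumed algorithm decides satisfiability in time
$$\mathrm{poly}(N,m)\cdot2^{N(1+4/D)(1-\delta)}\le\mathrm{poly}(N,m)\cdot2^{(1-\delta^2)N},$$
which refutes CNF-SETH. ∎

## 7 Reduction from Clique to LR(k) and LL(k) Testing

**Lemma 7.1.** *Suppose that every word of $L(G)$, without its end markers, has length at most $k$. Then $G$ is LR($k$) if and only if it is unambiguous. The same holds for LL($k$).*

*Proof.* Both properties imply that $G$ is unambiguous, so we prove the converse.

In a $k$-conflict, each of $w$ and $vx$ is a word of length at most $k$ followed by $\dashv^k$. Since they agree in their first $k$ letters, $w=vx$. The sentential form $\varphi w$ then has two rightmost derivations. In the first, the last step applies the production of $I$ and produces the end of $\varphi$. In the second, the last step either applies a different production there, if $\delta_2$ is empty, or produces a string ending further to the right. Expanding $\varphi$ to a terminal word shows that $G$ is ambiguous.

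In a violation of LL($k$), the words derived from $\beta\alpha$ and $\gamma\alpha$ are equal for the same reason. This gives two leftmost derivations of one word. ∎

The reduction copies a candidate clique along a sequence of alternately reversed rows. This is the classical device of Hartmanis [Har67] for encoding computations as intersections of context-free languages.

**Lemma 7.2.** *Let $t$ be even, and let $\Gamma$ be a $t$-partite graph with parts $V_1,\dots,V_t$, each identified with $[d]$. In polynomial time one can build a grammar of size $O(t^2d^2)$ over the terminals $[d]$, all of whose words have length $t(t+1)$, that is ambiguous if and only if $\Gamma$ has a $t$-clique.*

*Proof.* A *row* is a word in $[d]^t$. For $1\le i,j\le t$, put $\pi_i(j)=j$ if $i$ is odd and $\pi_i(j)=t+1-j$ if $i$ is even.

For every $i$ and every $c\in[d]$, add the productions $B_i\to P_{i,c,1}$ and $P_{i,c,t+1}\to\varepsilon$. For $j\le t$ and $a\in[d]$, add
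$$P_{i,c,j}\to a\,P_{i,c,j+1}\,a$$
in each of the following two cases:

- $\pi_i(j)=i$ and $a=c$;
- $\pi_i(j)\ne i$, and vertex $c$ of $V_i$ is adjacent to vertex $a$ of $V_{\pi_i(j)}$.

Thus $B_i$ generates the words $\rho\rho^R$ in which the row $\rho$ lists one vertex from each part, forward for odd $i$ and backward for even $i$, and the vertex from $V_i$ is adjacent to all the others. Each such word has a unique derivation, because it determines $c$.

Let $F$ generate all rows unambiguously, and add
$$S\to B_1B_3\cdots B_{t-1}F\ \mid\ FB_2B_4\cdots B_t .$$
All the factors have fixed lengths, so each alternative is unambiguous. The grammar is therefore ambiguous exactly when both alternatives derive some word $\rho_0\rho_1\cdots\rho_t$, written here as $t+1$ rows.

This happens if and only if $B_i$ derives $\rho_{i-1}\rho_i$ for every $i$. In that case each row is the reversal of the previous one, so all rows list the same $t$ vertices. For every $i$, the vertex from $V_i$ is adjacent to the rest, so these vertices form a clique. Conversely, any $t$-clique gives such a word.

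Finally, reduce the grammar. If its language is empty, there is no clique, and we output a grammar with a single word of length $t(t+1)$. ∎

*Proof of Theorem 1.4.* Finding a $t$-clique in a $t$-partite graph is W[1]-hard with parameter $t$ [CFK+15]. We can make $t$ even by adding a part with a universal vertex. Lemmas 7.1 and 7.2, with $k=t(t+1)$, give the first claim.

For the second claim, take a 3-CNF formula with $m$ clauses, repeating a clause if needed to make $m$ even. Create one part per clause, with one vertex per literal, and join non-complementary literals in different parts. This graph has an $m$-clique exactly when the formula is satisfiable.

Apply Lemma 7.2 with $t=m$ and $d=3$, and replace each terminal by its two-bit code. The replacement does not affect ambiguity. The grammar has size $O(m^2)$, and Lemma 7.1 applies with $k=2m(m+1)$. An $(n+k)^{O(k^{1/2-\epsilon})}$ time test would thus decide the formula in $2^{O(m^{1-2\epsilon}\log m)}$ time, refuting the Satisfiability Hypothesis. ∎

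## 8 Discussion of the Hypotheses

Preprints from October 2026 refute the Exponential Time Hypothesis and its strong form for fixed clause width; see [Agg26] for an account. Our lower bounds use neither statement. The new algorithms save only a polylogarithmic factor in the exponent for 3-SAT, which is consistent with the Satisfiability Hypothesis. Brunner et al. [BDF+26] propose that hypothesis as a replacement, and note that CNF-SETH remains open for unbounded width. The reduction of Section 6 handles clauses of any width and does not use sparsification. Theorems 1.1 and 1.2 are unconditional.

Our results determine the exponent of LR($k$) testing for $k\le2$, and its growth with $k$ up to a factor $k^{o(1)}$ in the sense of Theorem 1.4. They do not determine its value for any fixed $k\ge3$. The first such case is LR(3), where our algorithm runs in $O(n^{2+\omega})$ time.
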